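\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\FX}{F\langle X_G\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strongly verbally prime $T$-ideals and graded automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite group $G$ and an algebraically closed field $F$ of characteristic zero. Aljadeff and Karasik classified the $G$-graded strongly verbally prime $T$-ideals containing a Capelli polynomial and showed that they come from graded division algebras. We give a short proof of both results. It rests on one criterion: a finite dimensional $G$-simple algebra $A$ is strongly verbally prime exactly when its graded automorphisms permute the simple factors of $A_e$ transitively. The proof needs neither Kemer's theory, nor central polynomials, nor the graded Posner theorem.
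\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field of characteristic zero and $G$ is a finite group with identity $e$. An ordinary $T$-ideal is verbally prime when it contains no product of two $T$-ideals without containing one of them. Kemer \cite{Kemer} determined these ideals, and those containing a Capelli polynomial are the ideals of identities of the algebras $M_n(F)$. One obtains the same notion if the two $T$-ideals are replaced by two polynomials with no variable in common. Aljadeff and Karasik \cite{AK} discovered that for graded identities the second formulation is more restrictive than the first.

\begin{defn}
A proper $G$-graded $T$-ideal $\Gamma$ is \emph{strongly verbally prime} if $ff'\notin\Gamma$ whenever $f,f'\notin\Gamma$ are $G$-homogeneous polynomials in disjoint sets of variables. A $G$-graded algebra $A$ is strongly verbally prime if its ideal of graded identities $\Id_G(A)$ is.
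\end{defn}

Their classification is phrased in terms of the following theorem of Bahturin, Sehgal and Zaicev \cite{BSZ}. We write $F^cH$ for the twisted group algebra with basis $\{u_h\}_{h\in H}$, where $u_hu_{h'}=c(h,h')u_{hh'}$ and $u_e=1$.

\begin{thm}\label{thm:BSZ}
Every finite dimensional $G$-simple $F$-algebra is graded isomorphic to an algebra $F^cH\otimes M_m(F)$ with
\[
\deg(u_h\otimes e_{i,j})=g_i^{-1}hg_j,
\]
for some subgroup $H\le G$, cocycle $c\in Z^2(H,F^*)$ and tuple $\mathfrak g=(g_1,\dots,g_m)\in G^m$.
\end{thm}

The triple $(H,[c],\mathfrak g)$ is called a \emph{presentation} of the algebra. A grading is \emph{connected} if its support generates $G$, and we call $\Gamma$ connected if the grading of the free algebra modulo $\Gamma$ is. This is a standing assumption in \cite{AK}, and it can always be arranged by shrinking $G$. We reprove the two main results of that paper, \cite[Theorems 1.8 and 1.12]{AK}.

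\begin{thm}[Aljadeff--Karasik]\label{thm:main1}
Let $\Gamma$ be a connected $G$-graded $T$-ideal containing a Capelli polynomial. Then $\Gamma$ is strongly verbally prime if and only if $\Gamma=\Id_G(A)$ for a finite dimensional $G$-simple algebra $A$ with a presentation $(H,[c],\mathfrak g)$ such that
\begin{enumerate}
\item $H$ is a normal subgroup of $G$;
\item all cosets of $H$ in $G$ occur in $\mathfrak g$ with the same multiplicity;
\item $[c]\in H^2(H,F^*)$ is fixed by the conjugation action of $G$.
\end{enumerate}
\end{thm}

A \emph{$G$-graded division algebra} is a unital graded algebra in which every nonzero homogeneous element is invertible.

\begin{thm}[Aljadeff--Karasik]\label{thm:main2}
A finite dimensional $G$-simple $F$-algebra $A$ is strongly verbally prime if and only if it has a graded division form. This means that there are fields $F\subseteq K\subseteq E$ and a finite dimensional $G$-graded division $K$-algebra $B$ with $Z(B)_e=K$ such that $B\otimes_KE\cong A\otimes_FE$ as graded $E$-algebras.
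\end{thm}

We also recover their supplement \cite[Theorem 1.14]{AK}, in which the variables need not be disjoint.

\begin{thm}[Aljadeff--Karasik]\label{thm:main3}
For a nonzero $G$-graded $F$-algebra $A$ satisfying an ordinary polynomial identity, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Id_G(A)=\Id_G(B)$ for a $G$-graded division algebra $B$ of finite dimension over a field $K\supseteq F$.
\item[(b)] Any product of two $G$-homogeneous nonidentities of $A$ is a nonidentity.
\item[(c)] $A$ is strongly verbally prime and has the same graded identities as some finite dimensional algebra.
\end{enumerate}
\end{thm}

The proof in \cite{AK} starts from the graded representability theorem \cite{AB}. Conditions (1)--(3) are then derived by three separate constructions of polynomials, the last of which involves the Schur multiplier and Regev's central polynomials. The converse passes through a combinatorial ``path property'' and a cocycle computation. It is finished by means of Theorem~\ref{thm:main2}, whose proof uses the graded Posner theorem \cite{Karasik} and the fact that $G$-simple algebras are determined by their identities \cite{AH}. The later papers \cite{AHK,AK2} treat forms that are division algebras in the ordinary sense, and forms over smaller fields. They refer to \cite{AK} for the theorems above, and we know of no other proof.

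Our proof uses none of these tools. It goes through the following criterion.

\begin{thm}\label{thm:criterion}
Let $A$ be a finite dimensional $G$-simple $F$-algebra with connected grading, and fix any presentation of $A$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is strongly verbally prime.
\item[(ii)] The graded automorphisms of $A$ permute the simple factors of $A_e$ transitively.
\item[(iii)] The presentation satisfies conditions $(1)$--$(3)$.
\end{enumerate}
\end{thm}

The main point is (i)$\Rightarrow$(ii), which yields the three conditions at once. If (ii) fails, an idempotent $\eps\ne0,1$ is fixed by all graded automorphisms. Its coordinates in a variable basis of $A$ are then rational functions of the structure constants of that basis. Cramer's rule turns them into nonidentities with values in $A\eps$ and in $(1-\eps)A$, whose product vanishes. The same variable basis also produces the graded division form.

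Several ingredients are borrowed. Absorbing scalars into an alternating polynomial is Razmyslov's method \cite{Razmyslov}; see \cite{BY} for an application of his results to gradings. The way we evaluate that polynomial on matrix units is standard and appears in \cite{AH,AK}. The automorphisms in Proposition~\ref{prop:presentation} are composites of the moves on presentations found in \cite{AH}. Forms made of equivariant rational maps are familiar from generic matrices \cite{Procesi}, and generic forms of general algebraic structures are studied in \cite{Meir}. Lemma~\ref{lem:capelli} is the graded version of a classical argument (cf.\ \cite{Regev}). Lemma~\ref{lem:density} and the use of a symbol algebra in Section~\ref{sec:division} are taken from \cite{AK}.

Section~\ref{sec:prelim} fixes notation and states the two classical facts that we need besides Theorem~\ref{thm:BSZ}. Section~\ref{sec:reduction} reduces the problem to $G$-simple algebras. Theorems~\ref{thm:criterion} and~\ref{thm:main1} are proved in Section~\ref{sec:strong}, and Theorems~\ref{thm:main2} and~\ref{thm:main3} in Section~\ref{sec:division}.

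\section{Preliminaries}\label{sec:prelim}

\subsection{Graded identities}
Let $\FX$ be the free algebra without unit on variables $x_{i,g}$ of degree $g$, where $i\ge1$ and $g\in G$. ``Homogeneous'' always refers to the $G$-grading, and all substitutions preserve degrees. A $G$-graded $T$-ideal is a graded ideal of $\FX$ stable under graded endomorphisms. In characteristic zero it is determined by its homogeneous multilinear elements. In particular, extension of scalars does not change $\Id_G(A)\subseteq\FX$. We write $f(A)$ for the set of values of $f$ on $A$.

An ordinary polynomial is regarded as a graded one through $x_i\mapsto\sum_gx_{i,g}$. Thus $\Gamma$ contains the Capelli polynomial
\[
\mathrm{Cap}_n=\sum_{\sigma\in S_n}\sgn(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(n)}y_n
\]
if and only if $\mathrm{Cap}_n$ is an ordinary identity of $\FX/\Gamma$. Every algebra of dimension less than $n$ satisfies $\mathrm{Cap}_n$.

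\subsection{Two classical facts}
The first comes from ungraded PI theory.

\begin{thm}[Kaplansky \cite{Kaplansky}, Amitsur \cite{Amitsur}; see also \cite{Rowen}]\label{thm:classical}
Let $W$ be an affine $F$-algebra satisfying an identity of degree $d$. Every primitive quotient of $W$ is isomorphic to $M_s(F)$ with $s\le d/2$, and every finitely generated subalgebra of the Jacobson radical $J(W)$ is nilpotent.
\end{thm}

The second is a standard fact about rational functions.

\begin{lem}\label{lem:fibres}
Let $\gamma_1,\dots,\gamma_k,\lambda$ be regular functions on an irreducible variety over $F$. If $\lambda$ is constant on the fibres of $\gamma=(\gamma_1,\dots,\gamma_k)$, then $\lambda\in F(\gamma_1,\dots,\gamma_k)$.
\end{lem}

\begin{proof}
Let $Y$ and $Y'$ be the closures of the images of $\gamma$ and $(\gamma,\lambda)$. The projection $Y'\to Y$ is dominant. It is injective on the image of $(\gamma,\lambda)$, which contains a dense open subset of $Y'$. In characteristic zero such a map is birational \cite[Proposition 7.16]{Harris}.
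\end{proof}

\subsection{Blocks}\label{sub:blocks}
Let $A$ have presentation $(H,[c],\mathfrak g)$, and let $T\ni e$ be a set of representatives for the right cosets of $H$. Replacing each $g_i$ by $h_ig_i$, with $h_i\in H$, does not affect conditions (1)--(3). It gives an isomorphic graded algebra, as one sees by conjugating with $\sum_iu_{h_i}\otimes e_{i,i}$. We therefore take all $g_i$ in $T$. For $t\in T$ let $r_t$ be the multiplicity of $t$ in $\mathfrak g$, and put
\[
\eps_t=\sum_{i:\,g_i=t}1\otimes e_{i,i}.
\]
Then $A_e=\prod_tM_{r_t}(F)$, and the nonzero $\eps_t$ are the identity elements of its simple factors. We call them the \emph{blocks}. The group $\Sigma$ of graded automorphisms of $A$ permutes the blocks, and we call $A$ \emph{transitive} if there is only one orbit.

Suppose $H$ is normal. Then $g\in G$ fixes $[c]$ if and only if there are $\mu_h\in F^*$ with
\begin{equation}\label{eq:cocycle}
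\mu_h\,\mu_{h'}\,c(ghg^{-1},gh'g^{-1})=\mu_{hh'}\,c(h,h')\qquad(h,h'\in H).
\end{equation}
This says precisely that $u_h\mapsto\mu_hu_{ghg^{-1}}$ is an automorphism of $F^cH$. For $g\in H$, conjugation by $u_g$ is such an automorphism.

\section{Reduction to $G$-simple algebras}\label{sec:reduction}

The next two lemmas take the place of the representability theorem.

\begin{lem}\label{lem:capelli}
Let $\Gamma$ be a $G$-graded $T$-ideal containing $\mathrm{Cap}_n$, and let $Y=\{x_{i,g}: i\le 2n,\ g\in G\}$. If $f$ is multilinear and every substitution of elements of $Y$ for its variables gives an element of $\Gamma$, then $f\in\Gamma$.
\end{lem}

\begin{proof}
A multilinear polynomial alternating in $2n+1$ variables of equal degree lies in $\Gamma$. Indeed, in any monomial the second, fourth, \dots, $2n$-th of these variables are separated and flanked by nonempty words, so alternating them already gives a value of $\mathrm{Cap}_n$.

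Let $S$ be the group of degree preserving permutations of the variables of $f$. Arrange the variables of each degree $g$ in a Young tableau, and let $R,C\in FS$ be the operators that symmetrize all rows and alternate all columns of these tableaux. As the tableaux vary, the span of the Young symmetrizers $RC$ contains $1$. So it suffices to show that $RCf\in\Gamma$. If some column is longer than $2n$, then $Cf\in\Gamma$. Otherwise, substitute $x_{i,g}\in Y$ in $Cf$ for every variable in row $i$ of the tableau of degree $g$. The result lies in $\Gamma$ by hypothesis, and $RCf$ is its full linearization.
\end{proof}

\begin{lem}\label{lem:quotients}
Let $W$ be an affine $G$-graded algebra satisfying an ordinary identity of degree $d$. There are $G$-simple quotients $A_1,\dots,A_s$ of $W$ $(s\ge0)$, of dimension at most $d^2|G|$, such that $f(W)\subseteq J(W)$ for all $f\in\bigcap_i\Id_G(A_i)$.
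\end{lem}

\begin{proof}
For a primitive ideal $P$ of $W$ let $A=W/\bigoplus_g(P\cap W_g)$. Each $A_g$ embeds in $W/P$, so $\dim A\le d^2|G|$. Since $P$ is prime, two nonzero graded ideals of $A$ have nonzero product.

The radical $J(A)$ is the kernel of the trace form of the regular representation. This form pairs $A_g$ only with $A_{g^{-1}}$, so $J(A)$ is graded. Being nilpotent, it is zero. Hence any graded ideal of $A$ has its annihilator as a graded complement, and one of the two must vanish. Thus $A$ is $G$-simple.

By Theorem~\ref{thm:BSZ} and the finiteness of the groups $H^2(H,F^*)$, only finitely many graded isomorphism types $A_1,\dots,A_s$ arise as $P$ varies. A common identity of these algebras takes its values on $W$ in every $P$, hence in $J(W)$.
\end{proof}

\begin{prop}\label{prop:reduction}
If $\Gamma$ is strongly verbally prime and contains a Capelli polynomial, then $\Gamma=\Id_G(A)$ for some finite dimensional $G$-simple algebra $A$.
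\end{prop}

\begin{proof}
Let $W$ be the subalgebra of $\FX/\Gamma$ generated by the set $Y$ of Lemma~\ref{lem:capelli}, and let $A_1,\dots,A_s$ be given by Lemma~\ref{lem:quotients}. Then $\Gamma\subseteq\Id_G(A_i)$ for all $i$. Suppose all these inclusions are strict, and choose homogeneous multilinear $f_i\in\Id_G(A_i)\setminus\Gamma$ in disjoint variables. Put $f=f_1\cdots f_s$; if $s=0$, let $f$ be a variable outside $\Gamma$. Then $f\notin\Gamma$.

The finitely many values of $f$ on $Y$ lie in $J(W)$. By Theorem~\ref{thm:classical} there is an $N$ such that any product of $N$ of them is zero. By Lemma~\ref{lem:capelli}, the product of $N$ copies of $f$ in disjoint variables lies in $\Gamma$. This contradicts strong verbal primeness.
\end{proof}

\section{Strongly verbally prime ideals}\label{sec:strong}

Let $A=F^cH\otimes M_m(F)$ be as in \S\ref{sub:blocks}. List the elements $u_h\otimes e_{i,j}$ as $a_1,\dots,a_n$, and write
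\[
a_l=u_{h_l}\otimes e_{i_l,j_l},\qquad d_l=\deg a_l.
\]
Note that $a_l$ is determined by its degree and its position $(i_l,j_l)$. Let $V$ be the set of all bases $b=(b_1,\dots,b_n)$ of $A$ with $b_l\in A_{d_l}$. It is a dense Zariski open subset of the vector space $\prod_lA_{d_l}$. The structure constants, defined by
\[
b_ib_j=\sum_{k:\,d_k=d_id_j}\gamma_{ij}^k(b)\,b_k,
\]
are regular functions on $V$.

\begin{lem}\label{lem:key}
Let $\eps$ be the sum of a nonempty $\Sigma$-stable set of blocks. Then $A$ has homogeneous nonidentities $f$ and $f'$ with $f(A)\subseteq A\eps$ and $f'(A)\subseteq\eps A$.
\end{lem}

\begin{proof}
Write $\eps=\sum_{d_l=e}\lambda_l(b)b_l$ for $b\in V$. If $b,b'\in V$ have the same structure constants, then $b_l\mapsto b'_l$ defines a graded automorphism. It fixes $\eps$, so $\lambda_l(b)=\lambda_l(b')$. By Lemma~\ref{lem:fibres}, the $\lambda_l$ are rational functions of the $\gamma_{ij}^k$. Clearing denominators, we get
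\begin{equation}\label{eq:eps}
\delta(b)\,\eps=\sum_{d_l=e}\pi_l(b)\,b_l\qquad(b\in V),
\end{equation}
where $\delta$ is a nonzero function on $V$ and the $\pi_l$ are polynomials in the $\gamma_{ij}^k$. Let $N\ge1$ be a bound for their degrees.

Choose an index $\nu$ such that $1\otimes e_{\nu,\nu}$ is a summand of $\eps$. Put $j_0=i_{n+1}=\nu$ and $\bar y_l=1\otimes e_{j_l,i_{l+1}}$ for $0\le l\le n$. With variables $x_l$ and $y_l$ of the same degrees as $a_l$ and $\bar y_l$, consider the homogeneous polynomial
\[
p(x;y)=\sum_\sigma\sgn(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(n)}y_n,
\]
where $\sigma$ runs over the permutations with $d_{\sigma(l)}=d_l$ for all $l$. If $\bar y_{l-1}a_{\sigma(l)}\bar y_l\ne0$, then $a_{\sigma(l)}$ has the same position and degree as $a_l$, so $\sigma(l)=l$. Hence
\[
p(a;\bar y)=u_{h_1}\cdots u_{h_n}\otimes e_{\nu,\nu}.
\]
Since $p$ alternates in the $x_l$ of each degree, $p(b;\bar y)$ is a nonzero scalar multiple of this element for every $b\in V$. Thus $p(b;\bar y)$ is not nilpotent, and multiplying it by $\eps$ on either side leaves it unchanged.

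For $d_k=d_id_j$, let $p_{ij}^k$ be obtained from $p$ by substituting $x_ix_j$ for $x_k$. The alternation gives Cramer's rule: for $b\in V$ and arbitrary values of $y$,
\[
p_{ij}^k(b;y)=\gamma_{ij}^k(b)\,p(b;y).
\]
In each monomial of $\pi_l$, replace every $\gamma_{ij}^k$ by $p_{ij}^k$ and append copies of $p$ until there are $N$ factors. This yields a polynomial $q_l$ of the same $G$-degree as $p^N$, with $q_l(b;y)=\pi_l(b)\,p(b;y)^N$. Put
\[
f=\sum_{d_l=e}q_lx_l,\qquad f'=\sum_{d_l=e}x_lq_l.
\]
By \eqref{eq:eps}, for $b\in V$ we have
\[
f(b;y)=\delta(b)\,p(b;y)^N\eps,\qquad f'(b;y)=\delta(b)\,\eps\,p(b;y)^N.
\]
Both are nonzero when $y=\bar y$ and $\delta(b)\neq0$. As $V$ is dense, all values of $f$ lie in $A\eps$ and all values of $f'$ lie in $\eps A$.
\end{proof}

\begin{prop}\label{prop:transitive}
$A$ is strongly verbally prime if and only if it is transitive.
\end{prop}

\begin{proof}
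Suppose $A$ is not transitive, and let $\eps$ be the sum of one orbit of blocks. Lemma~\ref{lem:key}, applied to $\eps$ and to $1-\eps$, gives homogeneous nonidentities with values in $A\eps$ and in $(1-\eps)A$ respectively. Write them in disjoint variables. Their product is an identity, so $A$ is not strongly verbally prime.

Suppose $A$ is transitive, and let $f,f'$ be homogeneous nonidentities in disjoint variables. The set $f(A)$ is $\Sigma$-stable, hence so is the right ideal
\[
I=\{z\in A_e: f(A)z=0\}
\]
of $A_e$. In particular $I$ is stable under conjugation by the units of $A_e$. These span $A_e$, so $I$ is two-sided. Since $1\notin I$, transitivity forces $I=0$.

Now let $z$ be a nonzero value of $f'$, and let $u_h\otimes e_{i,j}$ occur in $z$. Then $z(u_h^{-1}\otimes e_{j,i})$ is a nonzero element of $A_e$, so it is not in $I$. Hence $f(A)z\ne0$, and $ff'$ is a nonidentity.
\end{proof}

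It remains to read transitivity off the presentation. No polynomials are involved in this step.

\begin{prop}\label{prop:presentation}
Suppose the grading of $A$ is connected. Then $A$ is transitive if and only if its presentation satisfies conditions $(1)$--$(3)$.
\end{prop}

\begin{proof}
Let $A$ be transitive and put $S=\bigcup_iHg_i$. For $r_t>0$ the support of $\eps_tA$ is $t^{-1}S$. By transitivity these supports coincide, so each of them is $\Supp A$. It follows that $S\cdot\Supp A=S$. Since $\Supp A$ generates the finite group $G$, we get $S=G$. That is, $r_t>0$ for all $t\in T$.

The corner $\eps_tA\eps_t$ is $F^cH\otimes M_{r_t}(F)$, with $u_h\otimes M_{r_t}(F)$ in degree $t^{-1}ht$. By transitivity it is graded isomorphic to $\eps_eA\eps_e$. Comparing supports gives $t^{-1}Ht=H$ for all $t\in T$, which is (1). Comparing $e$-components gives $r_t=r_e$, which is (2). Comparing the centralizers of the $e$-components gives an automorphism $\theta$ of $F^cH$ with $\theta(u_h)\in F^*u_{t^{-1}ht}$. So $[c]$ is fixed by $T$ as well as by $H$, which is (3).

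Conversely, assume (1)--(3), and let $r$ be the common multiplicity. Then
\begin{equation}\label{eq:factor}
A=F^cH\otimes M_T(F)\otimes M_r(F),\qquad\deg(u_h\otimes e_{s,t}\otimes z)=s^{-1}ht,
\end{equation}
where $M_T(F)$ has rows and columns indexed by $T$. Fix $g\in T$, and choose an automorphism $\theta$ of $F^cH$ with $\theta(u_h)\in F^*u_{ghg^{-1}}$. For $t\in T$ write $gt=k_tt'$ with $k_t\in H$ and $t'\in T$. Since $H$ is normal, $t\mapsto t'$ is a permutation of $T$. Hence
\[
u\otimes e_{s,t}\otimes z\ \longmapsto\ u_{k_s}^{-1}\,\theta(u)\,u_{k_t}\otimes e_{s',t'}\otimes z
\]
is an automorphism of $A$. It is graded because
\[
(k_ss')^{-1}\,ghg^{-1}\,(k_tt')=(gs)^{-1}\,ghg^{-1}\,(gt)=s^{-1}ht,
\]
and it sends $\eps_e$ to $\eps_g$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:criterion} and~\ref{thm:main1}]
Propositions~\ref{prop:transitive} and~\ref{prop:presentation} together are Theorem~\ref{thm:criterion}. If $\Gamma=\Id_G(A)$ is connected, then so is the grading of $A$, since $x_{i,g}\in\Gamma$ for $g\notin\Supp A$. So Theorem~\ref{thm:main1} follows from Theorem~\ref{thm:criterion} and Proposition~\ref{prop:reduction}.
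\end{proof}

\section{$G$-graded division algebras}\label{sec:division}

\begin{lem}\label{lem:density}
Let $B$ be a $G$-graded division algebra of finite dimension over a field $K\supseteq F$. Any product of two homogeneous nonidentities of $B$ is a nonidentity.
\end{lem}

\begin{proof}
The two factors define nonzero polynomial maps on a common finite dimensional $K$-space of substitutions. As $K$ is infinite, there is a point where neither vanishes. Both values at that point are invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
A form of $A$ has the same graded identities as $A$, so Lemma~\ref{lem:density} gives one direction. For the other, let $A$ be strongly verbally prime. After shrinking $G$ we may assume that the grading is connected. Then (1)--(3) hold, and $A$ has the form \eqref{eq:factor}.

\emph{The case $r=1$.} The group $\Sigma$ acts on the variety $V$ of bases, hence on its function field $L$. View $A\otimes_FL$ as the algebra of rational maps from $V$ to $A$. Then $\Sigma$ acts on it by graded ring automorphisms, $(\phi z)(b)=\phi(z(\phi^{-1}b))$. Put
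\[
K=L^\Sigma,\qquad B=(A\otimes_FL)^\Sigma.
\]
The maps $\xi_l\colon b\mapsto b_l$ are homogeneous and invariant, and they form an $L$-basis of $A\otimes_FL$. Therefore $B=\bigoplus_lK\xi_l$ and $B\otimes_KL\cong A\otimes_FL$.

Let $0\ne z\in B_g$, regarded as a $T\times T$ matrix over $L^cH$. Its $(s,t)$ entry vanishes unless $Ht=Hsg$, in which case it lies in $Lu_{sgt^{-1}}$. So $z$ has at most one nonzero entry in each row and column, and its nonzero entries are units. The rows of $z$ are the elements $\eps_sz$. Since $\phi(\eps_sz)=\phi(\eps_s)z$, the group $\Sigma$ permutes them transitively, so none of them is zero. Hence $z$ is invertible in $A\otimes_FL$. Its inverse is invariant, so it lies in $B$. Thus $B$ is a graded division algebra, and we take $E=L$.

\emph{The general case.} Write $A=A_0\otimes M_r(F)$ with $A_0=F^cH\otimes M_T(F)$. The algebra $A_0$ satisfies (1)--(3), so the first case provides fields $K_0\subseteq L$ and a graded division $K_0$-algebra $B_0$ with $B_0\otimes_{K_0}L\cong A_0\otimes_FL$.

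Adjoin to $B_0$ two indeterminates $v,w$ of degree $e$ that commute with $B_0$ and satisfy $wv=\zeta vw$, where $\zeta\in F$ is a primitive $r$-th root of unity. Comparing lexicographically leading terms shows that two nonzero homogeneous elements of $B_0[v,w]$ have nonzero product. This remains true after we invert the nonzero elements of the central subring $K_0[v^r,w^r]$. The resulting algebra is
\[
B=B_0\otimes_{K_0}D,
\]
where $D$ is the symbol algebra generated by $v,w$ over $K=K_0(v^r,w^r)$. Being finite dimensional over $K$, the algebra $B$ is a graded division algebra. Let $E$ be an algebraic closure of $L(v^r,w^r)$. As $D$ is central simple of degree $r$,
\[
B\otimes_KE\cong(A_0\otimes_FE)\otimes_EM_r(E)\cong A\otimes_FE.
\]

In both cases $Z(B)_e=K$, because $Z(B)_e\otimes_KE$ embeds in $Z(A\otimes_FE)_e=E$.
\end{proof}

\begin{rem}
As announced in the abstract of \cite{AK}, the requirement $F\subseteq K$ can be weakened: it suffices that $K$ contain the $|G|$-th roots of unity and that $E$ contain $K$ and $F$. To see this, take the grading connected, $E$ algebraically closed, and the values of $c$ among the $|G|$-th roots of unity. The group $\Aut(E/K)$ acts semilinearly on $B\otimes_KE\cong A\otimes_FE$, and it is transitive on the blocks because $Z(B_e)$ is a field. The first half of the proof of Proposition~\ref{prop:presentation} then gives (1) and (2). Since the values of $c$ lie in $K$, it also gives \eqref{eq:cocycle} with $\mu_h\in E^*$. Now $h\mapsto\mu_h^{|G|}$ is a homomorphism, so the $\mu_h$ are roots of unity and lie in $F$. This gives (3).
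\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The implication (a)$\Rightarrow$(b) is Lemma~\ref{lem:density}. A finite dimensional algebra satisfies a Capelli identity, so (c)$\Rightarrow$(a) follows from Proposition~\ref{prop:reduction} and Theorem~\ref{thm:main2}.

Assume (b), and let $d$ be the degree of an ordinary identity of $A$. Clearly $\Gamma=\Id_G(A)$ is strongly verbally prime. Let $f$ be a homogeneous component of $\mathrm{Cap}_n$, where $n=d^2|G|+1$, and let $W$ be the subalgebra of $\FX/\Gamma$ generated by the variables of $f$. By Lemma~\ref{lem:quotients} the image of $f$ lies in $J(W)$, so it is nilpotent. By (b), $f\in\Gamma$. Hence $\mathrm{Cap}_n\in\Gamma$, and Proposition~\ref{prop:reduction} gives (c).
\end{proof}

\end{document}
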